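\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\sm}{\setminus}

\title{A short proof of the integer round-up property\\ for h-perfect claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has the integer round-up property if, whatever non-negative integer weights are put on its vertices, the weighted chromatic number is the ceiling of the weighted fractional chromatic number. Benchetrit established this property for h-perfect line graphs and for t-perfect claw-free graphs.

We obtain both theorems from one short argument, which starts from the definition of h-perfection and quotes no structural result. It applies to all h-perfect claw-free graphs, a case that Benchetrit left open.
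\end{abstract}

\section{Introduction}
Graphs are finite and undirected. Parallel edges have no effect on stable sets, so graphs are taken to be simple unless they are called multigraphs. Line graphs of multigraphs count as line graphs.

A \emph{weight} on a graph $G$ is a vector $c\in\mathbb{Z}_+^{V(G)}$. A \emph{$k$-coloring} of $c$ is a list of $k$ stable sets, possibly empty or repeated, in which each vertex $v$ appears exactly $c_v$ times. The least such $k$ is the \emph{weighted chromatic number} $\chi(G,c)$. Its fractional version $\chi_f(G,c)$ is the least total of non-negative coefficients $y_S$, one for each stable set $S$, such that $\sum_{S\ni v}y_S\geq c_v$ for all $v$. Clearly $\chi(G,c)\geq\ceil{\chi_f(G,c)}$. If equality holds for all weights, then $G$ has the \emph{integer round-up property}. By Baum and Trotter \cite{BT81}, this amounts to the integer decomposition property of the stable set polytope of $G$.

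When non-negativity, clique and odd-hole inequalities suffice to define this polytope, $G$ is called \emph{h-perfect}. The \emph{t-perfect} graphs are the h-perfect graphs without $K_4$. A \emph{claw} is an induced $K_{1,3}$; line graphs are claw-free.

Perfect graphs have the integer round-up property (see \cite{Chv75}), and so do series-parallel graphs \cite{KM97}. An example of Laurent and Seymour \cite[p.~1207]{Sch03} shows that some t-perfect graphs do not. For h-perfect claw-free graphs, Bruhn and Stein \cite{BS12} proved the required equality when all weights are 1. Benchetrit then treated arbitrary weights in two subclasses:

\begin{thm}[Benchetrit \cite{Ben17}]\label{thm-ben}
If $G$ is an h-perfect line graph or a t-perfect claw-free graph, then $G$ has the integer round-up property.
\end{thm}

The only earlier proof that we know of is his, which we describe from its arXiv version. For line graphs, he passes to the source graph by a theorem of Cao and Nemhauser \cite{CN98} and proves an edge-coloring theorem. For t-perfect claw-free graphs, a second recoloring argument removes certain induced diamonds. Harary's characterization of line graphs and a case analysis then show that each remaining component is a line graph or the square of a circuit. The latter case is excluded by a theorem of \cite{BS12}.

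We give a direct proof of the following statement, which contains theorem \ref{thm-ben} and answers a question from the introduction of \cite{Ben17}.

\begin{thm}\label{thm-main}
All h-perfect claw-free graphs have the integer round-up property.
\end{thm}

The proof involves no source graphs, diamonds or squares of circuits, and it relies on none of the theorems just mentioned. The saving comes from an induction on the number of colors as well as on the weight. In a minimal counterexample, color everything except one unit of weight at a vertex $v$. For each color, some clique or odd hole through $v$ prevents us from removing that color and using induction. One recoloring lemma shows that this obstacle is never an odd hole. It follows that all weights are 1 and that there are three colors, and the neighborhood of a single vertex gives a contradiction.

Several ingredients come from earlier work. Our recoloring lemma develops the main idea of \cite[Section 3.3]{Ben17}: suitable two-colored paths cannot leave an odd circuit and return to it. For line graphs, the parity statement \eqref{eq-ear} behind this is essentially the easy direction of the theorem of Cao and Nemhauser. To prove it, we take the fractional point used in \cite[Section 4.2]{Ben17} and extend it along a path, as in the t-contraction argument of Gerards and Shepherd \cite{GS98}. Associating a clique with each color of a vertex-deleted graph is familiar from minimal imperfect graphs (see Gasparian \cite{Gas96}). Picking a color from a fractional coloring is also classical. It was applied to h-perfect graphs by Sbihi and Uhry \cite{SU84} and by Seb\H{o} (see \cite{BS12}).

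Section \ref{sec-basic} fixes the notation and proves two standard facts. Theorem \ref{thm-main} is proved in Section \ref{sec-proof}, and Section \ref{sec-cons} lists some consequences.

\section{Basic definitions and properties}\label{sec-basic}
An \emph{odd hole} is an induced circuit with $2r+1$ vertices, where $r\geq2$. We identify edges, paths and odd holes with their vertex sets. The characteristic vector of a set $X$ is $\chi^X$, and $\chi^v$ stands for $\chi^{\{v\}}$. For a vector $x$, we put $x(X)=\sum_{v\in X}x_v$. A set \emph{misses} another if they are disjoint.

Let $\alpha(Q)=1$ if $Q$ is a non-empty clique, and $\alpha(Q)=r$ if $Q$ is an odd hole with $2r+1$ vertices. A stable set $S$ satisfies $|S\cap Q|\leq\alpha(Q)$, and we say that it \emph{fills} $Q$ in case of equality. Since $S$ meets exactly $2|S\cap C|$ edges of an odd hole $C$:
\begin{equation}\label{eq-fill}
\text{\emph{a stable set fills an odd hole $C$ if and only if it misses exactly one edge of $C$.}}
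\end{equation}

Let $\STAB(G)$ be the convex hull of the vectors $\chi^S$ with $S$ stable. Thus $G$ is h-perfect if and only if $\STAB(G)$ contains every $x\geq0$ such that $x(Q)\leq\alpha(Q)$ for all cliques and odd holes $Q$. For an integer $k\geq0$, call a weight $c$ \emph{$k$-admissible} if
\[ c(Q)\leq k\,\alpha(Q)\qquad\text{for all cliques and odd holes $Q$.} \]

The next two facts are well known. We include their proofs for completeness.

\begin{prop}\label{prop-induced}
If $G$ is h-perfect, then so is each induced subgraph $H$ of $G$.
\end{prop}
\begin{proof}
Take $x\geq0$ satisfying the clique and odd-hole inequalities of $H$, and extend it by zeros. The clique inequalities of $G$ hold. An odd hole $C$ not contained in $H$ splits into a vertex of value 0 and $\alpha(C)$ edges, so its inequality holds too. Hence $x$ is a convex combination of stable sets of $G$, and those with a positive coefficient lie in $H$.
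\end{proof}

\begin{prop}\label{prop-hole}
Every $k$-admissible weight $d$ on an odd hole $C$ has a $k$-coloring.
\end{prop}
\begin{proof}
We use induction on $k$. Suppose that $d_u=0$ for some $u$, as is the case when $k=0$. Walk along the path $C-u$ and give its vertices $w$ alternately the first $d_w$ and the last $d_w$ of the $k$ colors. This is a $k$-coloring.

Otherwise, $k\geq1$ and $\sum_{e\in E(C)}d(e)=2d(C)<k|C|$, so some edge $e$ has $d(e)<k$. Let $S$ be the stable set of $C$ which misses only the edge $e$. Then $d-\chi^S$ is a $(k-1)$-admissible weight, and we add $S$ to a $(k-1)$-coloring of it.
\end{proof}

\section{H-perfect claw-free graphs}\label{sec-proof}
In part \ref{sec-main} we state two lemmas on odd holes and deduce theorem \ref{thm-main} from them. They are proved in parts \ref{sec-attach} and \ref{sec-recolor}.

\subsection{Reduction to two lemmas on odd holes}\label{sec-main}
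Given an odd hole $C$, call a vertex \emph{attached} if it lies outside $C$ and has a neighbor in $C$. For an edge $e$ of $C$, let $K_e$ consist of the two ends of $e$ and their common neighbors. Note that $K_e\cap C=e$.

\begin{lem}\label{lem-attach}
Let $C$ be an odd hole of an h-perfect claw-free graph $G$. Then:
\begin{itemize}
\item[i)] the neighbors in $C$ of an attached vertex are exactly the two ends of an edge of $C$;
\item[ii)] $K_e$ is a clique for every edge $e$ of $C$;
\item[iii)] if $A$ and $B$ are stable sets of $G-C$ and $A$ contains no attached vertex, then each component of $G[A\cup B]$ contains at most one attached vertex.
\end{itemize}
\end{lem}

\begin{lem}\label{lem-recolor}
Let $C$ be an odd hole of an h-perfect claw-free graph $G$, let $v\in C$ and let $c$ be a $k$-admissible weight with $c_v\geq1$. If $c-\chi^v$ has a $k$-coloring $S_1,\ldots,S_k$ in which $S_2,\ldots,S_k$ all fill $C$, then $c$ has a $k$-coloring.
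\end{lem}

\begin{proof}[Proof of theorem \ref{thm-main}]
If $y$ attains $\chi_f(G,c)$, then $c(Q)\leq\sum_S y_S|S\cap Q|\leq\chi_f(G,c)\,\alpha(Q)$ for every clique or odd hole $Q$. So $c$ is $\ceil{\chi_f(G,c)}$-admissible, and it suffices to prove:
\begin{equation}\label{eq-goal}
\text{\emph{every $k$-admissible weight $c$ on an h-perfect claw-free graph $G$ has a $k$-coloring.}}
\end{equation}
Take a counterexample with $|V(G)|+k+c(V(G))$ as small as possible. The graph is not empty, and $c$ has no zero entry by proposition \ref{prop-induced}. In particular $k\geq1$. Moreover:
\begin{equation}\label{eq-min}
\text{\emph{there is no stable set $S$ for which $c-\chi^S$ is $(k-1)$-admissible,}}
\end{equation}
since we could add such an $S$ to a $(k-1)$-coloring of $c-\chi^S$. We first show that:
\begin{equation}\label{eq-cliques}
\text{\emph{every vertex $v$ has $c_v=1$ and lies in $k$ distinct cliques of weight $k$.}}
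\end{equation}
By minimality, $c-\chi^v$ has a $k$-coloring $S_1,\ldots,S_k$. For each $i$, apply \eqref{eq-min} to $c-\chi^{S_i}=\chi^v+\sum_{j\neq i}\chi^{S_j}$. We get a clique or odd hole $Q_i$ such that
\[ |\{v\}\cap Q_i|+\sum_{j\neq i}|S_j\cap Q_i|>(k-1)\,\alpha(Q_i). \]
This forces $v\in Q_i$, and forces each $S_j$ with $j\neq i$ to fill $Q_i$. By lemma \ref{lem-recolor}, $Q_i$ is not an odd hole. So it is a clique, and $k\geq c(Q_i)=k+|S_i\cap Q_i|$. Hence $Q_i$ has weight $k$ and $i$ is the only color which misses it. Therefore $Q_1,\ldots,Q_k$ are distinct. Also, no $S_i$ contains $v$, that is $c_v=1$. This proves \eqref{eq-cliques}.

As $G$ is h-perfect, $c/k$ is a convex combination of stable sets. Let $T$ be one with a positive coefficient. An inequality of $\STAB(G)$ which is tight for $c/k$ is tight for $\chi^T$, so $T$ meets every clique of size $k$. By \eqref{eq-min}, there must then be an odd hole $C$, with $2r+1$ vertices say, such that
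\[ (k-1)r<|C\sm T|\leq 2r+1\leq kr, \]
where the last inequality holds because $c$ is $k$-admissible. These inequalities give $k=3$ and $T\cap C=\varnothing$. Thus cliques have at most three vertices and $T$ meets every triangle.

Let $v\in C$, and let $e,f$ be the edges of $C$ at $v$. By lemma \ref{lem-attach}, the cliques $K_e$ and $K_f$ cover the neighbors of $v$. By \eqref{eq-cliques}, some triangle through $v$ is different from both, and hence is contained in neither. Write it as $\{v,p,q\}$ with $p\in K_e\sm K_f$ and $q\in K_f\sm K_e$. If $p$ were in $C$, we would have $e=vp$ and so $q\in K_e$. Hence $p\notin C$, and likewise $q\notin C$. Now $e\cup\{p\}$ and $f\cup\{q\}$ are triangles. Since $T$ meets both and misses $C$, it contains the adjacent vertices $p$ and $q$: a contradiction.
\end{proof}

\subsection{Proof of lemma \ref{lem-attach}}\label{sec-attach}
All three assertions follow from one use of h-perfection.

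\begin{proof}[Proof of lemma \ref{lem-attach}]
Let $|C|=n=2r+1$. Consider an induced path $P=p_0p_1\ldots p_{2s}$ of $G-C$, with $s\geq0$, none of whose inner vertices is attached. We claim that, for all edges $e,f$ of $C$:
\begin{equation}\label{eq-ear}
\text{\emph{if $p_0\in K_e$ and $p_{2s}\in K_f$, then $e=f$.}}
\end{equation}
Define a vector $x$ on $H=G[C\cup P]$ by
\[ x_u=\frac rn\ \ (u\in C),\qquad x_{p_i}=\frac1n\ \ (i\text{ even}),\qquad x_{p_i}=\frac{2r}n\ \ (i\text{ odd}). \]
A clique of $H$ containing some $p_i$ with $i$ odd lies within an edge of $P$. Any other clique has at most one vertex in $P$ and at most two in $C$. In both cases its value is at most 1.

We have $x(C)=r$. Any other odd hole $D$ of $H$ meets both $P$ and $C$. So it has three consecutive vertices $p,u,w$ such that $p$ is an end of $P$ and $u\in C$. Then $w$ is in $C$ or is an end of $P$, whence $x_p+x_u+x_w\leq1$. The rest of $D$ splits into $\alpha(D)-1$ edges, so $x(D)\leq\alpha(D)$.

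By proposition \ref{prop-induced}, $x\in\STAB(H)$. Its entries sum to $r+s+\frac1n$, so $H$ has a stable set $S$ with at least $r+s+1$ vertices. Such a set must fill $C$ and contain $p_0,p_2,\ldots,p_{2s}$. It therefore misses both $e$ and $f$, and \eqref{eq-fill} gives $e=f$. This proves \eqref{eq-ear}.

i) Let $p$ be attached and let $u\in C$ be any neighbor of $p$. As there is no claw centered at $u$, we have $p\in K_e$ for an edge $e$ of $C$ at $u$. By \eqref{eq-ear} with $s=0$, this edge does not depend on $u$.

ii) Let $e=uv$ and let $w$ be the other neighbor of $u$ in $C$. Two non-adjacent vertices of $K_e$ would lie outside $C$. By i), they would form a claw with $u$ and $w$.

iii) Suppose not, and let $P$ be a shortest path of $G[A\cup B]$ among those joining two distinct attached vertices. It is induced and no inner vertex of it is attached. It alternates between $B\sm A$ and $A\sm B$ and has both ends in $B\sm A$, so its length is even. By i) and \eqref{eq-ear}, its ends lie in the same set $K_e$. By ii) they are adjacent, although $B$ is stable.
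\end{proof}

\subsection{Proof of lemma \ref{lem-recolor}}\label{sec-recolor}
We change at most three colors. We recolor $C$ from scratch with them, and then repair the conflicts at attached vertices by exchanges in $G-C$. If $A,B$ are stable sets and $W$ is a union of components of $G[A\cup B]$, \emph{exchanging $A$ and $B$ on $W$} means replacing them with $(A\sm W)\cup(B\cap W)$ and $(B\sm W)\cup(A\cap W)$. Both sets remain stable and $\chi^A+\chi^B$ is unchanged.

\begin{proof}[Proof of lemma \ref{lem-recolor}]
Let $e,f$ be the edges of $C$ at $v$. The cliques $K_e$ and $K_f$ have weight less than $k$ under $c-\chi^v$, so some $S_a$ misses $K_e$ and some $S_b$ misses $K_f$. The indices $1,a,b$ need not be distinct. Put
\[ J=\{1,a,b\},\qquad m=|J|,\qquad d=\chi^v+\sum_{j\in J}\chi^{S_j}. \]
It is enough to find an $m$-coloring of $d$.

The colors outside $J$ fill $C$, so $d(C)=c(C)-(k-m)\alpha(C)\leq m\,\alpha(C)$. We also have $d(K_g)\leq m$ for every edge $g$ of $C$: for $g\in\{e,f\}$ by the choice of $a$ and $b$, and for the other edges because $v\notin K_g$. By proposition \ref{prop-hole}, the restriction of $d$ to $C$ has an $m$-coloring $(R_j)_{j\in J}$. The sets $T_j=S_j\sm C$, for $j\in J$, color the restriction of $d$ to $G-C$.

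If $j\in J\sm\{1\}$, then $T_j$ contains no attached vertex. Indeed, $S_j$ misses $K_e$ or $K_f$, say $K_e$. As it fills $C$, it meets every edge $g\neq e$ of $C$ by \eqref{eq-fill}, and so it misses $K_g\sm C$ as well. By lemma \ref{lem-attach}.i), this accounts for all attached vertices.

Let $Z$ be the set of attached vertices of $T_1$. The neighbors in $C$ of a vertex $z\in Z$ form an edge $g$, and $d(g)\leq d(K_g)-d_z<m$. So we can choose $\varphi(z)\in J$ such that $R_{\varphi(z)}$ contains no neighbor of $z$.

Now take each $j\in J\sm\{1\}$ in turn, and exchange the current sets $T_1$ and $T_j$ on those components of $G[T_1\cup T_j]$ which contain some $z\in Z$ with $\varphi(z)=j$. Before this step $T_j$ is still unchanged, so it contains no attached vertex. By lemma \ref{lem-attach}.iii), the step moves the vertices $z$ with $\varphi(z)=j$ from $T_1$ to $T_j$, and it moves no other attached vertex.

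In the end, for every $j\in J$, the attached vertices of $T_j$ are exactly the $z\in Z$ with $\varphi(z)=j$. They have no neighbor in $R_j$. Hence the sets $R_j\cup T_j$ are stable, and they form an $m$-coloring of $d$.
\end{proof}

\section{Minmax formulae and algorithmic remarks}\label{sec-cons}
The formula for the weighted chromatic number given in \cite{Ben17} extends to the larger class, as a restatement of \eqref{eq-goal}:

\begin{cor}
For every weight $c$ on a non-empty h-perfect claw-free graph $G$,
\[ \chi(G,c)=\max\left\{\left\lceil\frac{c(Q)}{\alpha(Q)}\right\rceil\colon\ \text{$Q$ is a non-empty clique or an odd hole of $G$}\right\}. \]
\end{cor}

The edge-coloring theorem of \cite{Ben17} can be recovered too. Let $C_5^+$ be the circuit of length 5 with one chord. Cao and Nemhauser \cite{CN98} proved that the line graph of a simple graph is h-perfect if and only if the simple graph contains no \emph{totally odd subdivision} of $C_5^+$, that is, no subdivision in which each edge becomes a path of odd length. Applying theorem \ref{thm-main} to such a line graph, with edge multiplicities as weights, gives:

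\begin{cor}[Benchetrit \cite{Ben17}]
If a loopless multigraph contains no totally odd subdivision of $C_5^+$, then its chromatic index is the ceiling of its fractional chromatic index.
\end{cor}

Finally, the work of Gr\"otschel, Lov\'asz and Schrijver \cite{GLS86} yields a polynomial-time algorithm for $\chi_f(G,c)$ in h-perfect graphs. Rounding up its output, as in \cite{Ben17}, we obtain:

\begin{cor}
The weighted chromatic number of an h-perfect claw-free graph can be computed in polynomial time.
\end{cor}

\end{document}
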